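# A short proof of the Gawędzki–Kozłowski formula for the full counting statistics of energy transfers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gawędzki and Kozłowski expressed the infinite-volume full counting statistics of energy transfers in a temperature-profile state of a unitary CFT through the conformal welding of a cylinder. Their proof passes through welded tori and a long asymptotic analysis of Fredholm operators. We give a direct proof, by inserting one explicit vector field, built from the infinite-volume welding map, into the finite-volume KMS identity. The proof needs only the leading exponential growth of the character on the imaginary axis. Under the original hypothesis it also gives the error bound $O(1/L)$.

## 1. The theorem

### Setting

Let $\mathcal H$ be a direct sum of unitary highest-weight Virasoro modules of central charge $c$. Assume that
$$\chi(\tau)=\operatorname{Tr}e^{2\pi i\tau(L_0-c/24)}$$
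converges for $\operatorname{Im}\tau>0$. For a smooth $\ell$-periodic function $f(y)=\sum_n\hat f_ne^{-ip_ny}$, where $p_n=2\pi n/\ell$, the smeared stress tensor is
$$T_\ell(f)=\frac{2\pi}{\ell}\sum_n\hat f_n\Big(L_n-\frac c{24}\delta_{n0}\Big).$$
(In [GK], $L_n$ is replaced by the unitarily equivalent $i^nL_n$.)

Let $\beta>0$ be a smooth function on $\mathbb R$, equal to a constant $\beta_{\rm l}$ far to the left and a constant $\beta_{\rm r}$ far to the right, with $\Delta\beta=\beta_{\rm r}-\beta_{\rm l}\ne0$. For large $L$, let $\beta_L$ be the $L$-periodic function that equals $\beta$ on $[-L/4,L/4]$ and satisfies $\beta_L(-x-L/2)=\beta_L(x)$. Fix a velocity $v>0$ and a time $t\in\mathbb R$. The generating function of energy transfers in the box $[-L/4,L/4]$ is
$$\Psi_{t,L}(\lambda)=\frac{\operatorname{Tr}\big(e^{isG_L(t)}e^{-isG_L(0)}e^{-G_L(0)}\big)}{\operatorname{Tr}e^{-G_L(0)}},\qquad G_L(t)=v\,T_L\big(\beta_L(\cdot+vt)\big),\quad s=\frac{\lambda}{\Delta\beta}.$$

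To describe its limit, put
$$\beta_0=\frac2{\beta_{\rm l}^{-1}+\beta_{\rm r}^{-1}},\qquad \gamma=v\beta_0,\qquad h(x)=\int_0^x\frac{\beta_0}{\beta(x')}\,dx',$$
and define $\xi^\pm\in C_c^\infty(\mathbb R)$ by
$$\xi^\pm(\pm h(x))=\gamma\Big(\frac{\beta(x\pm vt)}{\beta(x)}-1\Big).$$
Let $\varphi^\pm_s$ be the flow of $-(\gamma+\xi^\pm)\partial_y$. The diffeomorphism $g_s^\pm=\varphi_s^\pm+\gamma s$ is the identity outside a bounded set.

Let $B=\{-\gamma\le\operatorname{Im}z\le0\}$, and let $\mathcal O$ be the space of functions that are smooth on $B$ and holomorphic inside. The *welding map* $X_s^\pm\in\mathcal O$, whose construction is recalled in §2, uniformizes the cylinder obtained by gluing the edges of $B$ with $g_s^\pm$:
$$X^\pm_s\big(g^\pm_s(y)-i\gamma\big)=X^\pm_s(y)-i\gamma\qquad(y\in\mathbb R).\tag{1}$$
Write $Sf=f'''/f'-\frac32(f''/f')^2$ for the Schwarzian derivative, and set
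$$\sigma(s)=\sum_\pm\int_{\mathbb R}\xi^\pm\,SX_s^\pm\,dy,\qquad m(s)=\sum_\pm\int_{\mathbb R}\xi^\pm\,(\partial_yX_s^{\pm})^2\,dy,$$
$$K=\frac{cv}{24\pi}\sum_\pm\int_{\mathbb R}\big(\beta(x\pm vt)-\beta(x)\big)\,Sh(x)\,dx .$$

**Theorem.** *Suppose that, for some $c_*\ge0$,*
$$\lim_{\eta\downarrow0}\ \eta\log\chi(i\eta)=\frac{\pi c_*}{12}.\tag{H0}$$
*Then, uniformly for $\lambda$ in compact subsets of $\mathbb R$,*
$$\lim_{L\to\infty}\Psi_{t,L}(\lambda)=\exp\bigg[\,i\int_0^{\lambda/\Delta\beta}\Big(\frac{\pi c_*}{12\gamma^2}\,m(s)-\frac c{24\pi}\,\sigma(s)\Big)ds-\frac{i\lambda}{\Delta\beta}K\bigg].\tag{2}$$
*The error is $O(1/L)$ if, for some $A>0$ and $\alpha\in\mathbb R$,*
$$\chi(i\eta)=A\,\eta^\alpha e^{\pi c_*/(12\eta)}\big(1+O(\eta)\big)\qquad(\eta\downarrow0).\tag{H1}$$

### Previous work

Formula (2) with $c_*=c$ is the main result of Gawędzki and Kozłowski [GK, §7.3], who write it as the product of its $+$ and $-$ parts. They assume
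$$\chi(\tau)=Ae^{2\pi ic/(24\tau)}\big(1+o(e^{-\delta/|\tau|})\big)\qquad(\tau\to0)$$
for some $\delta>0$. This implies (H1) with $c_*=c$ and $\alpha=0$, so the theorem above contains theirs.

To my knowledge theirs is the only proof. The sequel [KG], on long-time large deviations, quotes the result. That proof has two stages.

1. It computes $\Psi_{t,L}$ exactly, using the welding of tori, the Euclidean transformation rule for torus one-point functions, and a variational formula for the modular parameter [GK, §6].
2. It shows that the torus welding maps converge to the cylinder ones. This takes some twenty lemmas and propositions on Fredholm operators, their determinants and their inverses [GK, §9 and Appendices C–F].

### What is new

Our proof needs neither stage. After a change of variables, the derivative of the generating function is a thermal expectation $\omega(WT_\ell(\xi_\ell))$, where $W$ is unitary and $\ell\asymp L$. We construct an explicit decomposition
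$$\xi_\ell=(\text{jump of a holomorphic vector field})+\frac m\ell+(\text{small remainder}).$$
The KMS identity evaluates the first term. The second is a multiple of the energy per unit length, which concentrates. Cauchy–Schwarz bounds the third. The result is a scalar linear differential equation whose solution is (2).

No $L$-dependent boundary value problem is solved. In particular, the finite-volume torus formulas of [GK] are neither used nor reproved.

The extension to (H0) also appears to be new. It covers, for example, the Virasoro vacuum module with $c>1$. Its character $q^{-c/24}\prod_{n\ge2}(1-q^n)^{-1}$, $q=e^{2\pi i\tau}$, satisfies (H1) with $c_*=1\neq c$.

Several ingredients are borrowed. Flattening the profile by a diffeomorphism comes from [GLM] and [GK]. Differentiating in $s$ and recognizing the Schwarzian of a welding map is the idea of Fewster and Hollands [FH2]. Writing Ward identities in terms of holomorphic vector fields is standard; see [S].

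## 2. Two standard inputs

We quote two results. Both already underlie the definitions in [GK], and neither concerns a large-volume limit.

**Diffeomorphism covariance** ([GW], [TL]; see [FH1, §§3, 5] and [FH2, §2]). On $\mathcal D=\bigcap_k\operatorname{Dom}L_0^k$,
$$\|L_n\psi\|\le C(1+|n|)^{3/2}\|(1+L_0)\psi\|.\tag{3}$$
Each $T_\ell(f)$ preserves $\mathcal D$, and is essentially self-adjoint there if $f$ is real. Every increasing diffeomorphism $g$ with $g(y+\ell')=g(y)+\ell$ is *implemented* by a unitary $U$. This means that $U\mathcal D=\mathcal D$ and
$$U^{-1}T_\ell(f)U=T_{\ell'}(g^*f)+\frac c{24\pi}\int_0^{\ell'}(g^*f)\,Sg\,dy,\qquad g^*f=\frac{f\circ g}{g'}.\tag{4}$$
Products implement compositions. For real $\zeta$, the unitary $e^{isT_\ell(\zeta)}$ implements the time-$s$ flow of $-\zeta\partial_y$. The references take $\ell'=\ell$; the general case follows because $U=1$ implements $y\mapsto\ell y/\ell'$.

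**Welding of two discs** ([SM]; see [FH2, §3.1] and, for families, [HT, §3.1]). Let $\vartheta$ be a smooth orientation-preserving diffeomorphism of $\mathbb R\cup\{\infty\}$. There are conformal maps $\Phi^\uparrow,\Phi^\downarrow$ of the upper and lower half-planes onto the two sides of a Jordan curve in the sphere, which extend to diffeomorphisms of the closures and satisfy $\Phi^\uparrow\circ\vartheta=\Phi^\downarrow$ on the boundary. They are unique up to a common Möbius transformation. Once normalized at three points, they depend smoothly on any parameter on which $\vartheta$ depends smoothly.

The map $X_s$ is obtained from this as in [GK]. Drop the sign $\pm$, let $|s|\le s_0$, and put $\kappa=2\pi/\gamma$. Define $\vartheta_s(e^{\kappa y})=e^{\kappa g_s(y)}$, and let $\vartheta_s$ be the identity off $(0,\infty)$. It is then the identity outside a fixed compact interval $J\subset(0,\infty)$. So $\Phi_s^\uparrow$ and $\Phi_s^\downarrow$ join into a univalent map $\Phi_s$ on the complement of $J$ in the sphere. Normalize it to fix $0,-1,\infty$, and put
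$$X_s(z)=\kappa^{-1}\log\Phi_s(e^{\kappa z}),\qquad X_s(-i\gamma/2)=-i\gamma/2 .$$

This function is smooth in $(s,z)$, and $X_s'\neq0$ on $B$. The function $\Phi_s(x)/x$ is holomorphic and nonzero near $x=0$ and $x=\infty$. Hence, near $\operatorname{Re}z=\pm\infty$, $X_s(z)-z$ is a holomorphic function of $e^{\mp\kappa z}$, regular at $0$. The two sides of (1) therefore agree for large $|y|$. They agree everywhere because their difference is continuous with values in $i\gamma\mathbb Z$. Writing a dot for $\partial_s$, we also obtain from Cauchy's estimates that
$$X_s'-1,\quad \dot X_s'\quad\text{and all their $z$-derivatives are }O(e^{-\kappa|z|})\text{ on }B.\tag{5}$$

From now on $s_0$ is fixed and arbitrary. All estimates are uniform in $|s|\le s_0$ and in large $L$.

## 3. Flattening the profile

Let $h_L(x)=\int_0^x\beta_0/\beta_L$. Then $h_L=h$ on $[-L/4,L/4]$, and
$$h_L(-x-L/2)=2h(-L/4)-h_L(x),\qquad h_L(x+L)=h_L(x)+\ell,$$
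where $\ell=2h(L/4)-2h(-L/4)\asymp L$. Letting the length of the circle change in this way keeps the temperature and the local data exactly independent of $L$. Write $T=T_\ell$ and $P=T(1)$.

Define the $\ell$-periodic function $\xi_\ell$ by
$$\gamma+\xi_\ell(h_L(x))=\gamma\,\frac{\beta_L(x+vt)}{\beta_L(x)}.$$
Evaluating this at $x$ and at $-x-L/2$, for $|x|\le L/4$, gives
$$\xi_\ell(y)=\sum_\pm\sum_{d\in\Lambda^\pm}\xi^\pm(y-d),\qquad\Lambda^+=\ell\mathbb Z,\quad\Lambda^-=2h(-L/4)+\ell\mathbb Z .$$
The gaps between consecutive points of $\Lambda=\Lambda^+\cup\Lambda^-$ are $2|h(\pm L/4)|\asymp\ell$.

Let $U$ implement $h_L$. Since $h_L^*(\gamma+\xi_\ell)=v\beta_L(\cdot+vt)$, formula (4) gives
$$UG_L(t)U^{-1}=T(\gamma+\xi_\ell)-C_t,\qquad UG_L(0)U^{-1}=\gamma P-C_0,$$
where $C_t=\frac{cv}{24\pi}\int_0^L\beta_L(x+vt)\,Sh_L(x)\,dx$. Splitting the period into the same two halves shows that $C_t-C_0=K$.

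Let $\omega$ be the Gibbs state with density matrix $\rho=e^{-\gamma P}/\operatorname{Tr}e^{-\gamma P}$. Then
$$\Psi_{t,L}(\lambda)=e^{-isK}F(s),\qquad F(s)=\omega(W_s),\qquad W_s=e^{-is\gamma P}e^{isT(\gamma+\xi_\ell)}.\tag{6}$$

For unbounded $Y$, we define $\omega(Y)=\sum_j\rho_j\langle\psi_j,Y\psi_j\rangle$ in an orthonormal eigenbasis of $P$. We use this only for $WT(f)$, $T(f)W$ and $T(\bar f)T(f)$ with $W$ unitary, possibly multiplied by polynomials in $P$, and for functions of $P$. By (3) and the convergence of $\chi$, the sums involving $T(f)$ converge absolutely and are continuous in $f\in C^\infty$. Termwise differentiation gives
$$F'(s)=i\,\omega\big(W_sT(\xi_\ell)\big).\tag{7}$$

The unitary $W_s$ implements $g_\ell=\varphi_{\ell,s}+\gamma s$, where $\varphi_{\ell,s}$ is the flow of $-(\gamma+\xi_\ell)\partial_y$. Choose $R$ so that $\xi^\pm$ are supported in $|y|<R-\gamma s_0$, and call the intervals $[d-R,d+R]$, $d\in\Lambda$, the *windows*. The flow has bounded speed, so for large $L$ no trajectory meets two windows in time $s_0$. Hence
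$$g_\ell(y)=d+g_s^\pm(y-d)\ \text{ on the window at }d\in\Lambda^\pm,\qquad g_\ell(y)=y\ \text{ off the windows}.\tag{8}$$
In particular, $g_\ell$ maps each window onto itself.

## 4. Two facts about the Gibbs state

For $w\in\mathcal O$ and a diffeomorphism $g$ of $\mathbb R$, define two functions on $\mathbb R$:
$$w^g(y)=\frac{w(g(y)-i\gamma)}{g'(y)},\qquad D_gw=w-w^g.$$
Thus $D_gw$ is the jump of the vector field $w\partial_z$ across the seam of the welded strip.

**Lemma 1 (Ward identity).** *If $W$ implements a diffeomorphism $g$ with $g(y+\ell)=g(y)+\ell$, and $w\in\mathcal O$ is $\ell$-periodic, then*
$$\omega\big(WT(D_gw)\big)=\frac c{24\pi}\,\omega(W)\int_0^\ell w^g\,Sg\,dy .$$

*Proof.* Since $L_n\rho=e^{-\gamma p_n}\rho L_n$, cyclicity of the trace gives the KMS identity
$$\omega(YL_n)=e^{-\gamma p_n}\,\omega(L_nY)\qquad\text{for }Y=W,\ WP,\ L_{-n}.\tag{9}$$
By Cauchy's theorem, $w(\cdot-i\gamma)$ has Fourier coefficients $e^{-\gamma p_n}\hat w_n$. Summing over $n$ gives
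$$\omega\big(WT(w)\big)=\omega\big(T(w(\cdot-i\gamma))\,W\big).$$
By (4), $T(w(\cdot-i\gamma))\,W=W\big(T(w^g)+\frac c{24\pi}\int_0^\ell w^gSg\big)$. ∎

Put
$$\varepsilon=\frac{\pi c_*}{12\gamma^2},\qquad N=\frac P\ell-\varepsilon,\qquad \|f\|_*=\Big(\int_0^\ell\big(|f|^2+|f''|^2\big)\Big)^{1/2}+\Big|\int_0^\ell f\Big| .$$

**Lemma 2 (thermal bounds).** *Assume (H0). Then $\omega(|N|)\to0$ as $\ell\to\infty$. Moreover,*
$$|\omega(WT(f))|\le C\|f\|_*$$
*for all unitaries $W$ and all smooth $\ell$-periodic $f$, with $C$ independent of large $\ell$.*

*Proof.* We have $\operatorname{Tr}e^{-\gamma P}=\chi(i\gamma/\ell)$. So for $|\theta|<\gamma$, (H0) gives
$$\frac1\ell\log\omega(e^{\theta\ell N})\longrightarrow\frac{\pi c_*}{12}\Big(\frac1{\gamma-\theta}-\frac1\gamma\Big)-\theta\varepsilon=\frac{\varepsilon\theta^2}{\gamma-\theta}.$$
For $0<\theta<\gamma$, Jensen's inequality gives $e^{\theta\ell\,\omega(|N|)}\le\omega(e^{\theta\ell N})+\omega(e^{-\theta\ell N})$. Hence $\limsup\omega(|N|)\le\varepsilon\theta/(\gamma-\theta)$. Letting $\theta\downarrow0$ proves the first claim. In particular, $\omega(|P|/\ell)$ is bounded.

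For $n\ne0$, combine (9) with $[L_n,L_{-n}]=2n(L_0-\frac c{24})+\frac c{12}n^3$ to get
$$\Big(\frac{2\pi}\ell\Big)^2\omega(L_{-n}L_n)=\ell\,\frac{p_n}{e^{\gamma p_n}-1}\Big(2\omega(P/\ell)+\frac{c}{24\pi}p_n^2\Big)\le C\ell\,(1+p_n^4).$$
Also $\omega(L_{-n'}L_n)=0$ for $n'\neq n$. For $f^\circ=f-\hat f_0$, Parseval's identity therefore gives
$$\omega\big(T(f^\circ)^*T(f^\circ)\big)\le C\|f\|_*^2.\tag{10}$$
Now write $T(f)=T(f^\circ)+\big(\int_0^\ell f\big)P/\ell$. Bound the first term by Cauchy–Schwarz and (10), and the second by $|\omega(WP/\ell)|\le\omega(|P|/\ell)$. ∎

## 5. The vector field

We first work on the line. Fix one sign $\pm$, and omit it and $s$ from the notation. Put
$$k=\frac1{X'},\qquad u=-\gamma-\frac{\dot X}{X'} .$$
Both functions lie in $\mathcal O$. By (5), $k-1$ and $u'$ decay exponentially on $B$, together with all their derivatives.

**Lemma 3.** *We have $D_gk=0$ and $D_gu=\xi$. Moreover, for every $b\in\mathbb C$,*
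$$i\gamma\int_{\mathbb R}u'=\int_{\mathbb R}\xi\,X'^2,\qquad\int_{\mathbb R}(u+bk)^g\,Sg=-\int_{\mathbb R}\xi\,SX.\tag{11}$$

*Proof.* Write $\tilde y=g(y)-i\gamma$. Differentiating (1) in $y$ and in $s$ gives
$$X'(\tilde y)\,g'(y)=X'(y),\qquad\dot X(\tilde y)+X'(\tilde y)\,\dot g(y)=\dot X(y).$$
The first identity says that $D_gk=0$. Dividing the second by the first gives $D_g(\dot X/X')=\dot g/g'$. The group law of the flow gives $\dot\varphi=-(\gamma+\xi)\varphi'$. Hence
$$\dot g/g'=-\xi-\gamma(1-1/g')=-\xi-D_g\gamma,$$
and so $D_gu=\xi$.

Let $\nu=u+bk$, so that $\nu-\nu^g=\xi$, and let $Q\in\mathcal O$. Apply Cauchy's theorem to $\nu Q$ on the rectangle $|\operatorname{Re}z|\le M$ in $B$, with $M>R$, parametrizing the bottom edge by $\tilde y$:
$$\int_{-M}^M\Big[\nu(y)Q(y)-\nu^g(y)\,g'(y)^2Q(\tilde y)\Big]dy=\int_{M-i\gamma}^{M}\nu Q\,dz-\int_{-M-i\gamma}^{-M}\nu Q\,dz .$$
Let $M\to\infty$ for two choices of $Q$.

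* For $Q=X'^2$ we have $g'^2Q(\tilde y)=Q(y)$. The left side is $\int\xi X'^2$. The right side tends to $i\gamma\big(\nu(+\infty)-\nu(-\infty)\big)=i\gamma\int u'$.
* For $Q=SX$, the Schwarzian chain rule applied to (1) gives $g'^2Q(\tilde y)=Q(y)-Sg(y)$. The left side is $\int\xi\,SX+\int\nu^gSg$. The right side tends to $0$. ∎

We now transplant $u^\pm$ to the circle. Each has different limits at the two ends of the strip in general. We restore periodicity by adding a slope of order $1/\ell$, and this slope produces the term $m/\ell$ below.

**Lemma 4.** *There are an $\ell$-periodic $w\in\mathcal O$ and a smooth $\ell$-periodic function $r$ such that*
$$\xi_\ell=D_{g_\ell}w+\frac{m(s)}\ell+r,\qquad\|r\|_*=O(1/\ell),\qquad\int_0^\ell w^{g_\ell}Sg_\ell=-\sigma(s)+O(1/\ell).$$
*Moreover, $\|w'\|_*=O(1)$.*

*Proof.* For $d\in\Lambda^\pm$, put $u_d(z)=u^\pm(z-d)$ and $k_d(z)=k^\pm(z-d)$. Define $w_0\in\mathcal O$ by
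$$w_0(0)=0,\qquad w_0'=\sum_{d\in\Lambda}u_d'-\frac m{i\gamma\ell}.$$
The derivative $w_0'$ is periodic and has $L^1$ norm $O(1)$ over a period. It has mean zero by the first identity in (11). So $w_0$ is periodic and $O(1)$ on $\mathbb R$. The numbers $b_d=w_0(d)-u_d(d)$ are therefore $O(1)$, and $b_{d+\ell}=b_d$. Set
$$w=w_0+\sum_{d\in\Lambda}b_d\,(k_d-1).$$
This function is periodic, and exponential decay gives $\|w'\|_*=O(1)$. Define $r=\xi_\ell-D_{g_\ell}w-m/\ell$.

*Off the windows*, $\xi_\ell=0$ and $g_\ell$ is the identity. By Lemma 3, each $u_d$ and each $k_d$ takes the same value at $y$ and at $y-i\gamma$. Only the slope contributes to the jump:
$$D_{g_\ell}w(y)=\int_{y-i\gamma}^yw'\,dz=-\frac m\ell .$$
So $r=0$ there.

*On the window at $d\in\Lambda^\pm$*, consider the rectangle $|\operatorname{Re}z-d|\le R$ in $B$. The terms with $d'\neq d$ are exponentially small in $\ell$ there, and $w_0-u_d-b_d$ vanishes at $d$. Hence
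$$w=u_d+b_dk_d+O(1/\ell)$$
on this rectangle, and the same estimate holds for each derivative. By (8) and Lemma 3,
$$D_{g_\ell}w=\xi_\ell+O(1/\ell)\ \text{ in }C^2([d-R,d+R]),\qquad\int_{d-R}^{d+R}w^{g_\ell}Sg_\ell=-\int_{\mathbb R}\xi^\pm SX^\pm+O(1/\ell).$$

There are two windows per period, each of fixed length, and both $r$ and $Sg_\ell$ vanish off the windows. The lemma follows. ∎

## 6. Proof of the theorem

### The limit

By Lemma 4,
$$T(\xi_\ell)=T(D_{g_\ell}w)+m\,(\varepsilon+N)+T(r).\tag{12}$$
Insert this into (7). Apply Lemma 1 to the first term and Lemma 2 to the last. Since $|F|\le1$, we get
$$F'(s)=a(s)F(s)+i\,m(s)\,\omega(NW_s)+O(1/\ell),\qquad a=i\Big(\varepsilon m-\frac c{24\pi}\sigma\Big).\tag{13}$$
The functions $a$ and $m$ are continuous and independent of $\ell$. Also $F(0)=1$ and $|\omega(NW_s)|\le\omega(|N|)$. Multiplying by $\exp(-\int_0^sa)$ and integrating gives
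$$F(s)=\exp\Big(\int_0^sa\Big)+O\big(\omega(|N|)+1/\ell\big).$$
The error tends to zero by Lemma 2. Together with (6), this proves (2), uniformly for $|s|\le s_0$.

### The rate

Assume (H1). By (13), it suffices to show that $F_1(s)=\omega(NW_s)$ is $O(1/\ell)$. We repeat the argument with $N$ inserted.

By (H1),
$$\omega(e^{\pm N})=e^{\mp\varepsilon}\,\frac{\chi\big(i(\gamma\mp\ell^{-1})/\ell\big)}{\chi(i\gamma/\ell)}=1+O(1/\ell).$$
Since $\pm x\le e^{\pm x}-1$ and $x^2\le e^x+e^{-x}-2$, both $\omega(N)$ and $\omega(N^2)$ are $O(1/\ell)$. The Cauchy–Schwarz argument that ends the proof of Lemma 2 then also gives $|\omega(NWT(f))|\le C\|f\|_*$.

From $L_nN=(N+p_n/\ell)L_n$ and (9),
$$\omega(NWL_n)=e^{-\gamma p_n}\,\omega(NL_nW)+\frac{p_n}\ell\,\omega(WL_n).$$
Summing as in Lemma 1 gives
$$\omega\big(NW_sT(D_{g_\ell}w)\big)=\frac c{24\pi}F_1(s)\int_0^\ell w^{g_\ell}Sg_\ell+\frac i\ell\,\omega\big(W_sT(w')\big).$$
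The last term is $O(1/\ell)$ by Lemma 2, because $\|w'\|_*=O(1)$.

Now insert (12) into $F_1'=i\,\omega(NW_sT(\xi_\ell))$:
$$F_1'=aF_1+i\,m\,\omega(N^2W_s)+O(1/\ell)=aF_1+O(1/\ell).$$
Since $F_1(0)=\omega(N)=O(1/\ell)$, it follows that $F_1=O(1/\ell)$. Equation (13) now gives $F(s)=\exp(\int_0^sa)+O(1/\ell)$. As $\ell\asymp L$, the theorem is proved. ∎

## References

[FH1] C. J. Fewster, S. Hollands, *Quantum energy inequalities in two-dimensional conformal field theory*, Rev. Math. Phys. 17 (2005); arXiv:math-ph/0412028.

[FH2] C. J. Fewster, S. Hollands, *Probability distributions for the stress tensor in conformal field theories*, Lett. Math. Phys. 109 (2019); arXiv:1805.04281.

[GK] K. Gawędzki, K. K. Kozłowski, *Full counting statistics of energy transfers in inhomogeneous nonequilibrium states of (1+1)D CFT*, Commun. Math. Phys. 377 (2020); arXiv:1906.04276. Section numbers refer to the arXiv version.

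[GLM] K. Gawędzki, E. Langmann, P. Moosavi, *Finite-time universality in nonequilibrium CFT*, J. Stat. Phys. 172 (2018), 353–378.

[GW] R. Goodman, N. R. Wallach, *Projective unitary positive-energy representations of Diff(S¹)*, J. Funct. Anal. 63 (1985), 299–321.

[HT] A. G. Henriques, J. E. Tener, *The Segal–Neretin semigroup of annuli*, arXiv:2410.05929.

[KG] K. K. Kozłowski, K. Gawędzki, *Large deviations of energy transfers in nonequilibrium CFT and asymptotics of non-local Riemann–Hilbert problems*, arXiv:2007.14737.

[S] G. Segal, *The definition of conformal field theory*, in *Topology, Geometry and Quantum Field Theory*, LMS Lecture Note Series 308, Cambridge University Press, 2004.

[SM] E. Sharon, D. Mumford, *2D-shape analysis using conformal mapping*, Int. J. Comput. Vision 70 (2006), 55–75.

[TL] V. Toledano Laredo, *Integrating unitary representations of infinite-dimensional Lie groups*, J. Funct. Anal. 161 (1999), 478–508.
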